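\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Lieb mode and limiting velocity of solitary waves in a cylindrical Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies of a harmonically confined cylindrical condensate suggest a Lieb-type branch of solitary waves that terminates at the speed of sound $c$. We treat the three-dimensional Gross-Pitaevskii equation without approximation and prove that orbitally stable solitary waves exist for every value of the dimensionless density $\gamma$. The limiting velocity of the branch is the Landau velocity $v_L$. Solitary waves exist at almost every lower speed, and none is energetically stable at a higher one. We prove that $v_L=c$ for $\gamma\le2.5$, that $v_L<c$ for $\gamma\ge5.5$, and that $v_L/c\to0$ at high density. The largest speed of a non-axisymmetric wave of least energy is strictly below $c$ for every $\gamma$, which answers, for such waves, a question of Komineas and Papanicolaou.
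\end{abstract}

\maketitle

\section{Introduction}

The dark soliton of the one-dimensional Gross-Pitaevskii model is the semiclassical image of a mode found by Lieb in the quantum Bose gas \cite{lieb}. Experiments are performed in three-dimensional (3D) traps \cite{burger}, where a planar soliton is subject to transverse instabilities \cite{muryshev} and may give way to a solitonic vortex \cite{brand}. The survival of the Lieb mode is thus a 3D problem.

Komineas and Papanicolaou \cite{kp1,kp2} studied this problem numerically in an infinite cylindrical trap and concluded that a Lieb-type mode is present at all densities $\gamma$. In their calculation the solitonic vortex turns into an axisymmetric soliton at a speed $v_0$, and the soliton continues up to the speed of sound $c$. They found $v_0/c=0.6$ at $\gamma=3$ and $0.8$ at $\gamma=7$, reported that the ratio approaches unity, and left open whether $v_0=c$ beyond some finite density. The more extensive computations of Mu\~noz Mateo and Brand \cite{mb} also take $c$ as the limiting velocity.

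Linear theory gives reason for caution. In the Thomas-Fermi regime the phonon branch bends downward \cite{zaremba}, and the Landau velocity falls below $c$ because of surface modes \cite{fedichev,anglin}. A change of sign of the long-wave dispersion also occurs in a variational one-dimensional model \cite{kamchatnov}.

The rigorous theory concerns uniform backgrounds. Waves of least energy have been constructed with a periodic transverse variable \cite{dgs,maris}, and static solitonic vortices in a strip \cite{aftalion}. In free space, waves exist at almost every subsonic speed \cite{bellazzini}, and at every such speed in the plane \cite{gui}. Gravejat and Parmeshwar \cite{gp} recently obtained moving solitonic waves in strips of nearly critical width, and mention the harmonic trap as a more subtle extension. A trap removes the transverse translation invariance behind the usual proof that the dispersion is concave, and its ground state is not known in closed form.

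Here we treat the harmonic trap at arbitrary density. The problem is formulated and the results are stated in Sec.~II. The limiting velocity is estimated in Sec.~III, stable waves are constructed in Sec.~IV, and fast waves are examined in Sec.~V. Section VI contains our conclusions and the questions that remain. Waves of prescribed velocity and the initial-value problem are treated in two appendices.

\section{Formulation}

We use the oscillator units of Ref.~\cite{kp2}. The only parameter is $\gamma>0$, the product of linear density and scattering length. Let $\Psi_0(\rho)>0$ be the normalized ground state and $\mu$ its chemical potential. With $M=2\mu$, $\psi=\sqrt{8\pi\gamma}\,\Psi_0$, and $n=\psi^2$,
\begin{equation}\label{gs}
-\Delta_\perp\psi+(\rho^2-M+n)\psi=0,\quad N\equiv\int n\,dxdy=8\pi\gamma .
\end{equation}
Here $M>2$, and $n\le M$ by the maximum principle. We define
\[
\av f=\frac1N\int fn\,dxdy,\qquad Hf=-\frac1n\nabla_\perp\!\cdot(n\nabla_\perp f),
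\]
and $L=H+2n$. We also write $(f,\tilde f)=\int\av{f^*\tilde f}dz$, $\|f\|^2=(f,f)$, and $\|f\|_1^2=\|f\|^2+\|\nabla f\|^2$. Constants $C$ may depend on $\gamma$.

Multiplication by $\psi$ turns $H$ into a harmonic oscillator plus a bounded potential. Hence $H$ has discrete spectrum and its kernel consists of the constants. Moreover, $\|f\|_1$ controls $\|\rho f\|$ and the $L^p$ norms of $\psi f$ for $2\le p\le6$. On a slab, by which we mean a bounded range of $z$, these embeddings are compact for $p<6$.

For $\Psi=e^{-i\mu t}\Psi_0u$ the Gross-Pitaevskii equation becomes
\begin{equation}\label{gp}
2iu_t=(H-\partial_z^2)u+n(|u|^2-1)u .
\end{equation}
The excitation energy and the impulse are
\begin{align}
E&=\frac12\int\av{|\nabla u|^2+\tfrac12n(|u|^2-1)^2}\,dz,\\
Q&=\lim_{z_\pm\to\pm\infty}\Big\{\int_{z_-}^{z_+}\!\av{\im u^*u_z}dz-[\arg\av u]_{z_-}^{z_+}\Big\}.\label{Q}
\end{align}
The impulse is defined modulo $2\pi$, and $|Q|$ denotes its distance from $2\pi\mathbb Z$. A \emph{state} is a function $u$ of finite energy. Its amplitude is
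\[
s=\sup_z\min_{\theta\in\mathbb R}\av{|u-e^{i\theta}|^2}^{1/2}.
\]
The gap of $H$ and the inequality $|1-|\av u||\le|1-|u|^2|+|u-\av u|$ show that $\|u-\av u\|_1^2$ and $\|1-|\av u|\|_1^2$ are at most $CE$. Therefore $s^2\le CE$. The same holds on a unit slab with its own energy.

If $s\le1/2$ we write
\begin{equation}\label{rep}
u=e^{i\theta(z)}(1+\chi),\quad\theta=\arg\av u,\quad\im\av\chi=0 .
\end{equation}
The norm $\mathcal N=(\|\theta'\|^2+\|\chi\|_1^2)^{1/2}$ obeys $\mathcal N^2\le CE$, because $|\theta'|\le2|\av{u_z}|$ and $\av{|\chi|^2}\le s^2$. Setting $a=\operatorname{Re}\chi$ and $b=\theta+\im\chi$, we have exactly $E=E_2+E_3+E_4$ and $Q=Q_2+Q_3$, where
\begin{align}
E_2&=\tfrac12\textstyle\int\av{|\nabla a|^2+2na^2+|\nabla b|^2}dz,\nonumber\\
E_3&=\textstyle\int\av{\theta'^2a+\theta'\im\chi^*\chi_z+na|\chi|^2}dz,\nonumber\\
E_4&=\textstyle\int\av{\tfrac12\theta'^2|\chi|^2+\tfrac14n|\chi|^4}dz,\label{exp}\\
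Q_2&=2\textstyle\int\av{ab_z}dz,\qquad Q_3=\int\theta'\av{|\chi|^2}dz .\nonumber
\end{align}
The form $E_2$ is equivalent to $\mathcal N^2$. The H\"older and Sobolev inequalities, summed over unit slabs, give
\begin{equation}\label{rem}
|E_3|+|Q_3|\le Cs\mathcal N^2,\qquad0\le E_4\le Cs\mathcal N^3 .
\end{equation}
For an arbitrary state, Eq.~(\ref{rep}) applies on every unit slab of small energy $e$. The impulse density there is $\av{\theta'(2a+|\chi|^2)+\im\chi^*\chi_z}$, whose modulus integrates to $O(e)$. Thus the limit (\ref{Q}) exists. It also follows that $Q$, like $E$, is continuous in the distance
\[
\|\nabla(u-\tilde u)\|+\|\sqrt n(|u|^2-|\tilde u|^2)\|+\|(u-\tilde u)1_{|z|<1}\| .
\]

The speed of sound and the Landau velocity are defined by
\begin{equation}\label{vl}
c^2=\gamma\frac{d\mu}{d\gamma},\qquad v_L=\inf_{a,b}\frac{E_2}{|Q_2|}.
\end{equation}
Equations (\ref{rem}) and (\ref{vl}) imply
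\begin{equation}\label{weak}
v_L|Q_2+Q_3|\le(1+Cs)E\qquad(s\le1/2).
\end{equation}

A \emph{solitary wave} is a nonconstant state for which $u(x,y,z-vt)$ solves Eq.~(\ref{gp}); equivalently, $dE=v\,dQ$ at $u$. It is \emph{energetically stable} if it is a local minimum of $E$ at fixed $Q$. The Lieb dispersion is the lower edge
\[
\ep(Q)=\inf\{E(u):Q(u)=Q\}.
\]
A state attaining $\ep(Q)$ with $Q\ne0$ is a solitary wave by the Lagrange multiplier rule, and we call it a \emph{ground wave}. It is \emph{orbitally stable} if every solution of Eq.~(\ref{gp}) that starts sufficiently near it stays arbitrarily near the set of ground waves of that impulse, for all time and up to translation. No symmetry is imposed on the perturbation.

Finally, $v_0$ denotes the supremum of the speeds of non-axisymmetric ground waves, or zero if there are none. This is the conversion speed of Ref.~\cite{kp2} whenever the solitonic vortex is the wave of least energy, as the calculations there indicate.

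\medskip
\noindent\textbf{Theorem.} \emph{The following statements hold for every $\gamma>0$.}

(a) \emph{Ground waves exist and are orbitally stable throughout a nonempty open interval of impulses. The function $\ep$ is even and Lipschitz, and $\ep(Q)/|Q|\to v_L$ as $Q\to0$. For every $Q$ there is an at most countable, possibly empty, family of ground waves with impulses $p_j$, and a remainder $p_\infty$, such that}
\begin{equation}\label{train}
Q=\sum_jp_j+p_\infty,\quad\ep(Q)=\sum_j\ep(p_j)+v_L|p_\infty| .
\end{equation}

(b) \emph{An axisymmetric solitary wave exists for almost every $v\in(-v_L,v_L)$. No solitary wave with $|v|>v_L$ is energetically stable.}

(c) \emph{One has $\min(c,1)\le v_L\le c$. Furthermore, $v_L=c$ for $\gamma\le2.5$, $v_L<c$ for $\gamma\ge5.5$, and $v_L/c=O(\gamma^{-1/6})$ as $\gamma\to\infty$.}

(d) \emph{One has $v_0\le v_L$ and $v_0<c$. If $v_L=c$, ground waves exist for all small $Q\ne0$. They are axisymmetric and orbitally stable, and their speed tends to $c$ as $Q\to0$. In this case the family in Eq.~(\ref{train}) can be taken finite, with $p_\infty=0$.}

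\section{Limiting velocity}

We begin with some exact information on the ground state. Let $r=\av{\rho^2}$, $U=\av n$, and $K=N^{-1}\int|\nabla_\perp\psi|^2dxdy$. Equation (\ref{gs}) gives $K+r+U=M$, and the virial relation is $K+U/2=r$. Minimizing the energy first over dilations shows that
\[
r^2=\min_P\Big(\int|\nabla_\perp\sqrt P|^2+4\pi\gamma\int P^2\Big)\int\rho^2P
\]
over probability densities $P$ in the plane. The choices $P=e^{-\rho^2}/\pi$ and $P=(4/\pi)(1-\rho^2)_+^3$ yield
\begin{equation}\label{r}
r^2\le1+2\gamma,\qquad r^2\le\tfrac65+\tfrac{64}{35}\gamma .
\end{equation}
Together with the uncertainty relation $Kr\ge1$, these facts give
\begin{equation}\label{U}
M=2r+\tfrac U2\le3r,\quad U\le2\big(r-\tfrac1r\big),\quad UM\le12\gamma .
\end{equation}

Differentiating Eq.~(\ref{gs}) with respect to $M$ shows that $h=\partial_M\ln\psi$ solves $Lh=1$. Thus $h>0$ and $w_0\equiv4c^2=1/\av h$. Writing $h=\av h(1+g)$, we obtain
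\begin{equation}\label{g}
L(1+g)=w_0,\quad\av g=0,\quad\av{gLg}=2U-w_0 .
\end{equation}
A second explicit function, $D=1+\rho\psi_\rho/\psi$, comes from the scaling symmetry of Pitaevskii and Rosch \cite{pr}. Direct differentiation gives
\begin{equation}\label{D}
LD=2M-4\rho^2,\quad H\rho^2=-4D,\quad\av D=0 .
\end{equation}
Pairing the first relation with $1+g$ we find
\begin{equation}\label{mom}
\av{(1+g)\rho^2}=M/2,\qquad\av{g\rho^2}=U/4 .
\end{equation}

A planar density $P\ge0$ with mass $m$ and mean square radius $R^2$ satisfies $\int P^2\ge4m^2/(9\pi R^2)$, by the Schwarz inequality against $(3R^2-\rho^2)_+$. Apply this to $P=n$ and to $P=(1+g)n$, and use $w_0=\av{|\nabla g|^2+2n(1+g)^2}$. The result is
\begin{equation}\label{w1}
U\ge\frac{32\gamma}{9r},\quad w_0\ge\av{|\nabla g|^2}+w_1,\quad w_1\equiv\frac{128\gamma}{9M}.
\end{equation}
In view of Eqs.~(\ref{U}) and (\ref{g}),
\begin{equation}\label{chain}
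\tfrac{32}{27}U\le w_1\le w_0\le2U .
\end{equation}

We next show that the breathing mode is the lowest radial vibration, in the sense that
\begin{equation}\label{breath}
16\av{AH^{-1}A}\le\av{ALA}
\end{equation}
for every real radial $A$ with $\av A=0$. Given a radial $B$, let $A_B$ solve $LA_B=B-B_0$, with the constant $B_0$ chosen so that $\av{A_B}=0$. Put $\mathcal KB=H^{-1}A_B$. On functions modulo constants, with scalar product $\av{B'\tilde B'}$, the operator $\mathcal K$ is compact and symmetric, and its quadratic form is $\av{A_BLA_B}\ge0$.

Suppose that $B$ is nondecreasing. The integral of $nA_B(B-B_0)$ over each nodal domain of $A_B$ is positive, so $B-B_0$ takes the sign of $A_B$ somewhere in that domain. Hence a positive domain of $A_B$ cannot lie closer to the axis than a negative one. Since $\av{A_B}=0$,
\[
\rho n\,(\mathcal KB)'=\int_\rho^\infty A_Bn\rho\,d\rho\ge0 .
\]
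Thus $\mathcal K$ preserves the positivity of $B'$, and its largest eigenvalue has an eigenfunction with $B'\ge0$. This eigenfunction is not orthogonal to $\rho^2$, which by Eq.~(\ref{D}) has eigenvalue $1/16$. Therefore $\|\mathcal K\|=1/16$. For $B=H^{-1}A$ we have $\av{B'^2}=\av{AB}=\av{ALA_B}$, and the Schwarz inequality gives Eq.~(\ref{breath}).

We can now estimate $v_L$. Expand $a$ and $b$ in axial and azimuthal Fourier modes. The azimuthal number only adds a positive centrifugal term to $E_2$. After minimization over $b$, one finds that $|v|\le v_L$ if and only if
\begin{equation}\label{op}
L+k^2\ge wk^2(H+k^2)^{-1},\qquad w=4v^2,
\end{equation}
on radial functions, for all $k>0$. This is the usual Landau criterion for the Bogoliubov spectrum.

\emph{Lower bounds.} Let $w\le w_0$ and $\xi=w-k^2$. Decompose a radial function as $A=\alpha(1+g)+A_1$ with $\av{A_1}=0$, and put $\tilde A=\alpha g+A_1$. The difference of the two sides of Eq.~(\ref{op}), evaluated on $A$, equals
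\begin{gather*}
S-k^2\av{\tilde A[w(H+k^2)^{-1}-1]\tilde A},\\
S=(w_0-\xi)\alpha^2+\av{A_1LA_1}.
\end{gather*}
The operator in square brackets is nonpositive if $\xi\le0$, and is at most $\xi H^{-1}$ otherwise. Equation (\ref{g}) and the Schwarz inequality give $\av{\tilde AL\tilde A}\le S(2U-\xi)/(w_0-\xi)$. By Eq.~(\ref{breath}), the criterion (\ref{op}) therefore holds provided that
\begin{equation}\label{suff}
\xi(w-\xi)(2U-\xi)\le16(w_0-\xi),\quad0<\xi<w .
\end{equation}

If $U\le4$, this is true for $w=w_0$ because $\xi(2U-\xi)\le U^2$. If $U>4$, then $w_0>4$ by Eq.~(\ref{chain}), and we take $w=4$. Split $2U-\xi$ into $w_0-\xi$ and $2U-w_0\le11w_0/16$. The first part contributes at most $4(w_0-\xi)$ to the left side of Eq.~(\ref{suff}). The second contributes at most $11(w_0-\xi)$, since $(4-\xi)w_0\le4(w_0-\xi)$. Hence
\begin{equation}\label{low}
v_L\ge c\ \text{ if }U\le4,\qquad v_L\ge1\ \text{ if }U>4 .
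\end{equation}
For $\gamma\le2.5$, Eq.~(\ref{r}) gives $r^2<5.78<(1+\sqrt2)^2$, and then $U<4$ by Eq.~(\ref{U}).

\emph{Upper bounds.} Let $\sigma=\av{g^2}$. Evaluating Eq.~(\ref{op}) on $1+g$ gives
\[
w_0+k^2(1+\sigma)\ge w+wk^2\av{g(H+k^2)^{-1}g}.
\]
The limit $k\to0$ shows that $v_L\le c$. Suppose now that $v_L=c$. Then $G\equiv\av{gH^{-1}g}\le(1+\sigma)/w_0$. The Schwarz inequality and Eq.~(\ref{w1}) give
\begin{equation}\label{sig}
\sigma^2\le G\av{|\nabla g|^2}\le(1+\sigma)(1-w_1/w_0).
\end{equation}
Since $w_1/w_0\ge16/27>1/2$, a first consequence, needed in Sec.~V, is
\begin{equation}\label{sig1}
\sigma<1\quad\text{whenever }v_L=c .
\end{equation}
A second consequence of Eq.~(\ref{sig}) is $w_1G\le1+\sigma-\sigma^2\le5/4$. On the other hand, Eq.~(\ref{mom}) implies $(U/4)^2\le G\av{|\nabla\rho^2|^2}=4rG$. Eliminating $G$ and using $M=2r+U/2$, we obtain
\begin{equation}\label{nec}
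\gamma\le\frac{45}8\Big(\frac2{q^2}+\frac1{2q}\Big),\qquad q=\frac Ur\ge\frac{32\gamma}{9r^2}.
\end{equation}
For $\gamma\ge5.5$ the second bound in Eq.~(\ref{r}) gives $q>1.73$, so Eq.~(\ref{nec}) requires $\gamma<5.39$. This contradiction proves that $v_L<c$.

To obtain the behavior at large $\gamma$ we use a surface mode, as suggested by Refs.~\cite{fedichev,anglin}. Let $\Lambda$ be the lowest eigenvalue of $L$. Since $H\le L$, Eq.~(\ref{op}) at $k^2=\Lambda$ gives $v_L^2\le\Lambda$. In the half-plane $x>\sqrt M$ we have $\Delta_\perp\psi\ge\psi^3$. Comparison with the exact solution $\sqrt2/(x-\sqrt M)$ shows that $n\le2/(\rho-\sqrt M)^2$ for $\rho>\sqrt M$.

Consider the annulus $\delta<\rho-\sqrt M<2\delta$ with $\delta=M^{-1/6}$. There the potential $\rho^2-M+3n$ of $\psi L\psi^{-1}$ is at most $14M^{1/3}$, while the lowest Dirichlet eigenvalue of $-\Delta_\perp$ is at most $\pi^2M^{1/3}$. Thus
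\[
v_L\le5M^{1/6},\quad c^2\ge\frac{32\gamma}{9M},\quad M\le3\sqrt{1+2\gamma},
\]
which completes the proof of part (c).

\section{The Lieb mode}

We first verify that, at every density,
\begin{equation}\label{pi}
\ep(\pi)<\pi v_L .
\end{equation}
The state $u=\tanh(z\sqrt{U/2})$ has $Q=\pi$ and $E=\frac43\sqrt{U/2}$. By Eq.~(\ref{low}) this suffices for $U\le4$, where $c^2\ge8U/27$, and for $4<U\le11$, where $E<3.13$.

If $U>11$, then $r>5.5$ and $\gamma>14$. We then use the vortex
\[
u=\frac{z+iy}{\sqrt{y^2+z^2+\ell^2}},\qquad\ell^2=2/M,
\]
which also has $Q=\pi$. With $Y=\sqrt{y^2+\ell^2}$, integration over $z$ gives
\[
E\le\frac\pi2\Big\langle\frac1Y+\frac{3\ell^4}{8Y^5}+\frac{M\ell^4}{4Y^3}\Big\rangle .
\]
The azimuthal mean of the integrand decreases with $\rho$, and the weight $n/N$ is at most $M/N$. The average is therefore at most the uniform average over a disk of radius $\rho_0=\sqrt{8\gamma/M}$, which is bounded by $(2/\pi\rho_0)\int_{-\rho_0}^{\rho_0}dy$ of the integrand. For $\gamma>14$ we have $\rho_0>1.36\gamma^{1/4}$, and
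\[
E\le\frac{2\operatorname{arsinh}(2\sqrt\gamma)+3/2}{\rho_0}\le\frac{4.3+\ln\gamma}{1.36\,\gamma^{1/4}}<2.7 .
\]
Since $v_L\ge1$, Eq.~(\ref{pi}) follows.

\emph{Cutting and joining.} Suppose that a unit slab carries a small energy $e$. In that slab replace $(\theta,\chi)$ by $(\theta_0+\zeta(\theta-\theta_0),\zeta\chi)$. Here $\theta_0$ is the phase on the midplane, and the cutoff $\zeta(z)$ vanishes near the midplane and equals one near the faces. This changes $E$ and $Q$ by $O(e)$ and splits $u$ into two states, each continued by a constant, whose energies and impulses add. Conversely, states that are constant at large $|z|$ can be joined end to end after a phase rotation.

Take a pair $(\theta',\chi)$ of compact support in $z$ that nearly attains the infimum (\ref{vl}), and multiply it by a small number. With its complex conjugate, this provides \emph{packets} of any small impulse, with $E/|Q|$ arbitrarily close to $v_L$. Together with Eq.~(\ref{weak}), this proves that $\ep(Q)/|Q|\to v_L$ and that $\ep(Q)>0$ for $Q\ne0$.

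Now cut off the distant tails of two states, join them, and correct the impulse with a packet. We obtain
\begin{equation}\label{sub}
\ep(Q)\le\ep(p)+\ep(Q-p).
\end{equation}
Consequently $\ep(Q)\le v_L|Q|$, and $\ep$ is Lipschitz with constant $v_L$. It is even by complex conjugation.

\emph{Small changes of impulse.} A sequence of bounded energy has a subsequence that converges to a state, weakly in $\|\cdot\|_1$ on each slab, and locally uniformly in $z$ in the norm $\av{|\cdot|^2}^{1/2}$. If $s\ge s_0>0$ along the sequence, a preliminary translation ensures that $s\ge s_0$ for the limit.

Consider states with bounded energy and $s\ge s_0$. We claim that there are uniform constants $C,\delta_0$ such that each of them can be deformed, by a distance $O(\delta)$, into a state $u_\delta$ with
\begin{equation}\label{def}
Q(u_\delta)=Q(u)+\delta,\quad E(u_\delta)\le E(u)+v\delta+C\delta^2
\end{equation}
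for $|\delta|\le\delta_0$. The number $v=v(u)$ is bounded, and it is the velocity if $u$ is a solitary wave.

To see this, put $\varphi=-i(1-\partial_z^2)^{-1}u_z$, so that $\|\varphi\|_1^2\le CE$. Both $E(u+t\varphi)$ and $Q(u+t\varphi)-Q(u)$ are polynomials in $t$ with bounded coefficients. The linear coefficient of the latter is
\[
2\im(\varphi,u_z)=2\|(1-\partial_z^2)^{-1/2}u_z\|^2 .
\]
It is bounded away from zero. Otherwise a limit of translates would be a nonconstant state independent of $z$, which is incompatible with finite energy. Solving for $t$ in terms of $\delta$ gives Eq.~(\ref{def}).

\emph{Minimizing sequences.} We follow the concentration-compactness method \cite{cl}. Suppose that the gap $\Gamma(Q)=v_L|Q|-\ep(Q)$ is positive, and let $Q(u_j)\to Q$ and $E(u_j)\to\ep(Q)$. By Eq.~(\ref{weak}), $\liminf s(u_j)\ge\Gamma/C$. Translates of a subsequence thus converge to a state $u$ with $E(u)\ge\Gamma^2/C$. Let $p=Q(u)$.

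For a large integer $J$, each half of the region $J\le|z|\le2J$ contains a unit slab in which $u_j$ has energy $O(1/J)$. Along a subsequence these slabs do not depend on $j$. Cut $u_j$ at both of them, and let $j\to\infty$ and then $J\to\infty$. The impulse of the middle piece tends to $p$ by Eq.~(\ref{Q}), and its limiting energy is at least $E(u)$. The outer pieces carry the remaining impulse. Hence $\ep(Q)\ge E(u)+\ep(Q-p)$. Comparison with Eq.~(\ref{sub}) shows that $u$ is a ground wave and that
\begin{equation}\label{split}
\ep(Q)=\ep(p)+\ep(Q-p),\qquad p\ne0 .
\end{equation}

Repeat the construction on $Q-p$ for as long as the gap is positive. The energies extracted are summable, and so are the impulses because $|p|\le C\ep(p)$. If the process does not stop, the gaps tend to zero by the bound $E(u)\ge\Gamma^2/C$. In either case the final remainder satisfies $\Gamma(p_\infty)=0$, which proves Eq.~(\ref{train}).

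Suppose next that $Q\ne0$ satisfies
\begin{equation}\label{strict}
\ep(Q)<\ep(p)+\ep(Q-p)\quad\text{for all }p\ne0,Q .
\end{equation}
Taking $p=Q/2$ shows that $\Gamma(Q)>0$, and Eq.~(\ref{split}) forces $p=Q$. Then $E(u_j)\to E(u)$, so the weak convergence of $\nabla u_j$ and $\sqrt n(|u_j|^2-1)$ is strong. Every minimizing sequence thus converges to a ground wave, up to translations and a subsequence.

Orbital stability follows from the conservation of $E$ and $Q$ (Appendix B). Indeed, solutions that start ever closer to a ground wave form a minimizing sequence when evaluated at arbitrary times.

\emph{An interval of stable waves.} It remains to establish Eq.~(\ref{strict}) without knowing that $\ep$ is concave. By Eq.~(\ref{pi}) we may fix $\lambda_1$ with $\ep(\pi)/\pi<\lambda_1<v_L$. Let
\[
f(Q)=|Q|-\beta|Q|^2,
\]
with $0<\beta<1/(2\pi)$ so small that $\ep(\pi)<\lambda_1f(\pi)$. Since $f$ is strictly increasing and strictly concave on $[0,\pi]$, it satisfies the strict inequality (\ref{strict}). The ratio $\ep/f$ tends to $v_L$ at the origin. It therefore attains its minimum $\lambda\in(0,\lambda_1)$ at some $Q_0\ne0$.

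The gap is bounded below near $Q_0$. Applying Eq.~(\ref{def}) to a minimizing sequence, we find for each such $Q$ a number $v(Q)$ with
\begin{equation}\label{semi}
\ep(Q+\delta)\le\ep(Q)+v(Q)\delta+C\delta^2,\quad|\delta|\le\delta_0 .
\end{equation}
The left side is at least $\lambda f(Q)-\lambda|\delta|$. Choosing the sign of $\delta$ opposite to that of $v(Q)$ gives
\[
|v(Q)|\le\lambda+C|\delta|+[\ep(Q)-\lambda f(Q)]/|\delta| .
\]
Hence $|v(Q)|<\lambda_1$ in a neighborhood of $Q_0$.

Now use Eq.~(\ref{semi}) at $Q-p$. There is a $p_0>0$ such that, for $Q$ near $Q_0$ and $0<|p|\le p_0$,
\[
\ep(Q)-\ep(Q-p)\le\lambda_1|p|+Cp^2<\ep(p).
\]
The case $0<|Q-p|\le p_0$ is symmetric. For all other $p$, compactness shows that $\lambda f(p)+\lambda f(Q-p)$ exceeds $\lambda f(Q)$ by a fixed amount. This amount is larger than $\ep(Q)-\lambda f(Q)$ when $Q$ is close enough to $Q_0$. Since $\ep\ge\lambda f$, Eq.~(\ref{strict}) holds on an open interval, and part (a) is proved.

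\section{Fast solitary waves}

Consider a solitary wave with $|v|>v_L$. By Eq.~(\ref{def}), a change of impulse of small magnitude $p$ and suitable sign lowers the energy by at least $|v|p-Cp^2$. Cut off a distant tail at a cost $O(p^2)$, and restore the impulse with a packet of energy $(v_L+o(1))p$. The new state has the original impulse and lower energy, and it tends to $u$ as $p\to0$. This proves the second statement of part (b), and also $v_0\le v_L$. The first statement of part (b) is proved in Appendix A.

\emph{Axial symmetry at low energy.} We claim that there is an $E_*>0$ such that every solitary wave with $|v|\le v_L$ and $E<E_*$ is axisymmetric. Such a wave is a critical point of the continuous polynomial $F=E-vQ$ in the variables $(\theta',\chi)$, because variations of $\theta$ and $\chi$ with compact support in $z$ are dense in the norm $\mathcal N$.

A rotated copy of the wave is another critical point with the same $\theta$. The difference $\eta$ of the two functions $\chi$ has zero azimuthal mean. Subtracting the two equations and testing with $\eta$, we obtain
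\begin{equation}\label{diff}
F_2(\eta)\le C\sqrt E\,\|\eta\|_1^2,
\end{equation}
where $F_2=E_2-vQ_2$ is evaluated on $a+ib=\eta$.

Each azimuthal harmonic of $\eta$ contributes to $F_2$ its centrifugal energy plus a term that is nonnegative by Eq.~(\ref{vl}). Thus $2F_2\ge\|\eta/\rho\|^2$, and
\[
\|\eta\|^2\le\|\eta/\rho\|\,\|\rho\eta\|\le CF_2^{1/2}\|\eta\|_1 .
\]
We also have $2F_2\ge\frac12\|\nabla\eta\|^2-2v_L^2\|\eta\|^2$. The two inequalities give $\|\eta\|_1^2\le CF_2$, uniformly up to $|v|=v_L$. For small $E$, Eq.~(\ref{diff}) then forces $\eta=0$, as claimed.

If $v_L<c$, part (d) is already established. For the rest of this section we assume that $v_L=c$.

\emph{The sonic end.} Insert in Eq.~(\ref{exp}) the long wave $\chi=\phi(z)(1+g)$, $\theta'=2c\phi$, with $\phi$ real. Equation (\ref{g}) gives $Q_2=4c\int\phi^2dz$ and
\begin{multline*}
E-cQ=\frac{1+\sigma}2\int\phi'^2dz+E_4\\
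+\big[2c^2(1-\sigma)+\av{n(1+g)^3}\big]\int\phi^3dz .
\end{multline*}
The cubic coefficient is positive by Eq.~(\ref{sig1}). Choose $\phi=-A\delta^2\operatorname{sech}^2(\delta z)$, with $A$ large and fixed, and let $\delta\to0$. The two explicit terms sum to a negative multiple of $\delta^5$, while $E_4=O(\delta^7)$ and $Q$ is of order $\delta^3$. Hence there is a $\kappa>0$ such that, for all small $Q>0$,
\begin{equation}\label{kdv}
\ep(Q)\le cQ-\kappa Q^{5/3}.
\end{equation}
By Eq.~(\ref{sub}), $\Gamma(Q)>0$ for every $Q\ne0$.

We deduce Eq.~(\ref{strict}) by scaling the amplitude, a device used by Buffoni for water waves \cite{buffoni}. Take a state of small impulse $Q>0$ with $E\le cQ-\kappa Q^{5/3}/2$, and let $F_j$ be the part of $E-cQ$ of degree $j$. By Eq.~(\ref{rem}), $Q_3=O(Q^{3/2})$ and $F_4=O(Q^2)$. Since $F_2,F_4\ge0$, we have $F_3\le-\kappa Q^{5/3}/2$ and $F_2\le|F_3|$. Along the family $(t\theta,t\chi)$,
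\[
\frac{E(t)}{Q(t)}=c+\frac{F_2+tF_3+t^2F_4}{Q_2+tQ_3}.
\]
For $1\le t\le2$ the derivative of this ratio is $(F_3/Q)(1+o(1))\le-\kappa Q^{2/3}/4$. Meanwhile $Q(t)$ covers $[Q,2Q]$, with $dQ/dt\le5Q$. Passing to the infimum over states, we conclude that $\ep(Q)/Q$ is strictly decreasing for small $Q$.

Furthermore, $\ep(p)\ge\ep(Q)$ whenever $|p|\ge Q$. A state violating this inequality would have small energy. Reducing $t$ from one to zero would lower its energy and carry its impulse through $\pm Q$, contradicting the definition of $\ep(Q)$.

Equation (\ref{strict}) thus holds if $|p|\ge Q$ or $|Q-p|\ge Q$. Otherwise $0<p<Q$, and it follows from the decrease of $\ep(Q)/Q$. Orbitally stable ground waves therefore exist for all small $Q$, and they are axisymmetric as shown above. Stationarity at $t=1$ gives
\[
v=\frac{2E_2+3E_3+4E_4}{2Q_2+3Q_3}=\frac{\ep(Q)}Q\big[1+O(\sqrt Q)\big]\to c .
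\]
In Eq.~(\ref{train}) we now have $p_\infty=0$, and the iteration can be stopped as soon as the remainder is small enough to be carried by a single ground wave.

\emph{The conversion speed.} A non-axisymmetric ground wave has $E\ge E_*$, and hence $|Q|\ge E_*/c$. On this set of impulses $\Gamma$ is bounded below, so the constants in Eq.~(\ref{def}) are uniform. Take $\delta=-p\operatorname{sgn}v$ with $p>0$ small. Equations (\ref{sub}), (\ref{def}), and (\ref{kdv}) give
\[
\ep(Q)\le\ep(Q)-|v|p+Cp^2+cp-\kappa p^{5/3}.
\]
Thus $v_0\le c-\kappa p^{2/3}+Cp$, which is less than $c$ for a fixed small $p$. This completes part (d).

\section{Conclusion}

Stable solitary waves on the lower edge of the spectrum exist at every density, in agreement with the numerical conclusion of Ref.~\cite{kp2}. For $\gamma\le2.5$ the edge ends in stable axisymmetric solitons whose speed approaches $c$.

For $\gamma\ge5.5$ that picture must be amended. The edge starts with a slope $v_L<c$, and there is a range of subsonic speeds at which no solitary wave of any shape is energetically stable. This applies to $\gamma=7$, the value estimated in Ref.~\cite{kp2} for the experiment of Ref.~\cite{burger}. For waves of least energy there is no density at which $v_0=c$. The growth of $v_0/c$ seen at moderate coupling cannot persist, since this ratio tends to zero at least as fast as $\gamma^{-1/6}$.

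Several questions remain. We have not shown that a single ground wave exists at every impulse, located the interval in part (a), or identified the ground waves with the computed profiles. The relation between $v_L$ and $c$ is left open for $2.5<\gamma<5.5$. When $v_L<c$, ground waves of small impulse must be axisymmetric, but their existence is undecided. Finally, the instability proved above $v_L$ is energetic, and we make no claim about a dynamical growth rate.

\appendix

\section{WAVES OF PRESCRIBED VELOCITY}

We use Struwe's monotonicity argument \cite{struwe}, which was applied to the homogeneous condensate in Ref.~\cite{bellazzini}. Fix a compact interval $I\subset(1/v_L,\infty)$ and a number $\tau_0$ with $1/v_L<\tau_0<\min I$. On axisymmetric functions of large integer period $T$ in $z$, with integrals taken over one period, consider
\[
J_\tau=\tau E-\mathcal P,\quad\mathcal P=\int_0^T\av{\im u^*u_z}dz,\quad\tau\in I .
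\]
Its critical points are periodic waves with velocity $1/\tau$. Let $m_T(\tau)$ be the infimum of $\max J_\tau$ over paths from $1$ to $e^{2\pi iz/T}$. At both ends $J_\tau\le0$.

The levels $m_T$ are bounded uniformly in $T$. To see this, join $1$ by a straight segment to a pure phase that winds once within a unit slab, and then interpolate the phase linearly.

For $s\le1/2$ the phase in Eq.~(\ref{rep}) has a winding number $j$, and $\mathcal P=2\pi j+Q_2+Q_3$. Equations (\ref{rem}) and (\ref{weak}) hold uniformly in $T$. The additional $k=0$ mode obeys $E_2\ge c|Q_2|$, because $\av{aLa}\ge w_0\av a^2$. Hence, for a small $e_0>0$,
\[
(\tau-\tau_0)E\le J_\tau+2\pi j\le(\tau+\tau_0)E\quad\text{if }E\le e_0 .
\]
The winding number is constant on any portion of a path where $E\le e_0$, and it differs at the two ends. Every maximal such portion therefore contains a point with $E=e_0$. It follows that $m_T>0$, and that the maximum of $J_\tau$ along a path is attained only where $E\ge e_1$, for a fixed $e_1>0$. Consequently
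\[
m_T(\tau+t)\ge m_T(\tau)+e_1t\qquad(t>0).
\]

By Helly's theorem, a subsequence of the $m_T$ converges pointwise to a strictly increasing function $m$. By Fatou's lemma, $\liminf m_T'(\tau)<\infty$ for almost every $\tau$. Choose such a $\tau$, excluding the countably many values for which $m(\tau)\in2\pi\mathbb Z$.

For fixed $T$ and small $t>0$, take a path with $\max J_{\tau+t}\le m_T(\tau+t)+t$. On it $J_\tau\le m_T(\tau)+O(t)$. Wherever $J_\tau\ge m_T(\tau)-t$, we have
\[
E=(J_{\tau+t}-J_\tau)/t\le m_T'(\tau)+3 .
\]
There is thus a sequence with $J_\tau\to m_T(\tau)$, $dJ_\tau\to0$, and $E\le m_T'(\tau)+4$; otherwise the gradient flow would push such a path below $m_T(\tau)$. By the compact embeddings of Sec.~II, a subsequence converges to a critical point $u_T$. The energies of the $u_T$ are bounded along a sequence $T\to\infty$.

Suppose that $s(u_T)\to0$. The winding numbers are bounded, because $J_\tau$ and $E$ are. Stationarity in the periodic direction $(\theta-2\pi jz/T,\chi)$ and Eq.~(\ref{rem}) give $\tau E_2-Q_2\to0$, since the constant $2\pi j/T$ has norm $O(T^{-1/2})$. Then $J_\tau(u_T)+2\pi j\to0$, contrary to $m(\tau)\notin2\pi\mathbb Z$.

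Translates of a subsequence therefore converge locally to a nonconstant state, which is a solitary wave of velocity $1/\tau$. The interval $I$ was arbitrary, and complex conjugation reverses the velocity. This completes part (b).

\section{INITIAL-VALUE PROBLEM}

Given an initial state, let $u_0(z)$ be a mollification of $\av u$. Then $u_0$ is bounded, its derivatives and $1-|u_0|^2$ are square integrable, and $\|u-u_0\|_1<\infty$. The function $f=\psi(u-u_0)$ belongs to $\Sigma=\{f\in H^1(\mathbb R^3):\rho f\in L^2\}$ and obeys
\begin{multline*}
2if_t=(-\Delta+\rho^2-M)f-\psi u_0''\\
+|\psi u_0+f|^2(\psi u_0+f)-\psi^3u_0 .
\end{multline*}
Apart from the oscillator, the right side consists of a source in $\Sigma$ and terms of degree one to three with bounded Lipschitz coefficients. These terms are energy subcritical, and the oscillator satisfies the usual Strichartz estimates locally in time \cite{acs}.

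The standard contraction and regularization arguments \cite{cazenave} therefore give a unique solution, continuous in $\Sigma$, on a time interval that depends only on the initial norm. They also give conservation of $E$ and $Q$, which are continuous polynomials in $f$ generating time and space translations. Finally, Eq.~(\ref{gp}) implies
\[
\frac d{dt}\|u-u_0\|\le\|u_0''\|+C\|u_0\|_\infty\sqrt E .
\]
Thus $\|u-u_0\|_1$ stays finite on bounded time intervals, and the solution is global.

\end{document}
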